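# Mode occupation numbers from Bose–Einstein correlations and the pion laser at FCC energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of pions in a single quantum state is bounded in terms of the measured spectrum and two-pion correlation function, for any shape and flow of the source. For chaotic emission, the largest occupation number lies between the maximum of Bertsch's average phase-space density and a quantity $\Lambda$ built from the square root of the correlation peak. With a coherent component of any strength, the occupation numbers of the chaotic part do not exceed $4\Lambda$, and the constant 4 is optimal. A condensed phase of the pion-laser model requires $1+2\Lambda\ge\Omega$, where $\Omega$ measures the longitudinal phase space of the source. The bounds are applied to the published forecast of source radii for Pb+Pb collisions at the Future Circular Collider (FCC), assumed to extend to low transverse momentum. The forecast allows fewer than five pions in any chaotic mode (ten within its errors), out of about $1.6\times10^4$, and it violates the condition for a condensed phase. It is therefore incompatible with the lasing behavior previously inferred from it.

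## I. Introduction

Identical pions leaving a nuclear collision are correlated by quantum statistics. At low phase-space density these Bose–Einstein correlations measure the size of the emission region. At high density they can drive many pions into one state, which Pratt called a pion laser [1]. The threshold has been calculated for Gaussian sources [1–4]. Bialas and Zalewski showed that in general it is fixed by the largest eigenvalue of the unsymmetrized density matrix [3].

Okorokov extrapolated the correlation radii to FCC energies and compared the resulting particle density with a critical density [5]. He concluded that lasing is possible in heavy-ion collisions above about 10 TeV, and later extended the argument to cosmic-ray energies [6]. As noted in [5], the comparison has a geometric uncertainty of about $3\sqrt{\pi/2}$, and a proper three-dimensional criterion is needed.

There is a further difficulty. Threshold formulas contain the parameters of the source *before* symmetrization. Experiments see the source after it, and the two differ strongly near threshold [3,4]. Bertsch's integral of the correlation function [7] avoids this problem, and its moderate measured values have been used to argue against spectacular multiboson effects [4]. However, that integral is an average over phase space, so it does not limit the population of the most occupied state. The inequalities of [8] restrict the values of the correlation function and do not address occupation numbers.

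The present paper gives upper bounds on occupation numbers directly in terms of observed distributions. They need neither a source volume nor a smoothness approximation. Section II defines the variables and the class of states, and Sec. III proves the bounds. Section IV applies them to the FCC forecast, and Sec. V summarizes the results.

## II. Method and variables

Pions of one charge are considered, with $\hbar=c=1$. A momentum is written $p=(y,\vec p_\perp)$, and the invariant measure is $d\mu=dy\,d^2p_\perp$. The one-body density matrix is $\gamma(p,p')=\langle a^\dagger(p')a(p)\rangle$, and the spectrum is $N(p)=\gamma(p,p)$. The eigenvalues $f_0\ge f_1\ge\dots$ of $\gamma$ are the occupation numbers. Condensation means that $f_0$ is a macroscopic part of the multiplicity [9].

Let $C_2$ be the correlation function in a narrow class of events, corrected for final-state interactions. Define

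$$
D(p,p')=N(p)N(p')\,[C_2(p,p')-1],\qquad S=\sqrt{D_+},\qquad \Lambda=\|S\|. \tag{1}
$$

Here $x_+=\max(x,0)$, and $\|S\|$ is the norm of the integral operator with kernel $S$ on $L^2(d\mu)$. Two row integrals are also needed:

$$
F_-(p)=\int d\mu'\,N(p')\,(C_2-1),\qquad
F_+(p)=\int d\mu'\,N(p')\sqrt{(C_2-1)_+}\,. \tag{2}
$$

For a narrow peak and unit intercept, $F_-$ is the average phase-space density of [7]. All quantities in (1) and (2) are observables.

The states considered are the partially coherent states of quantum optics [10]. Their field amplitude is $\zeta(p)+c\,u(p)$, where:

- $\zeta$ is a circular Gaussian field with covariance $\chi(p,p')$;
- $u$ is a normalized mode;
- $c$ is a random amplitude independent of $\zeta$, with any distribution having a finite fourth moment.

With $N_0=\langle|c|^2\rangle$, Wick's theorem gives $\gamma=\chi+N_0|u\rangle\langle u|$ and

$$
D=|\chi(p,p')|^2+2N_0\,\mathrm{Re}\big[\chi(p,p')u^*(p)u(p')\big]
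+\mathrm{Var}(|c|^2)\,|u(p)|^2|u(p')|^2. \tag{3}
$$

The state is chaotic if $c=0$. Pions from long-lived resonances add to $N$ but not to $D$ at resolved relative momenta. The resolved $\Lambda$ therefore belongs to the core of the source, to which the bounds are applied.

In the pion-laser model, pions are emitted independently with a unit-trace density matrix $\rho$ and a Poisson multiplicity of mean $\bar n$. The state is then symmetrized. Let $w_0>w_1\ge\dots$ be the eigenvalues of $\rho$, and put $\xi=\bar n w_0$. For $\xi<1$ the resulting state is chaotic, with [3]

$$
\gamma=\frac{\bar n\rho}{1-\bar n\rho},\qquad f_0=\frac{\xi}{1-\xi}. \tag{4}
$$

The laser threshold is $\xi=1$.

The *condensed phase* is described here in the usual Bogoliubov manner. The excited modes are saturated, and the top eigenfunction $u$ of $\rho$ carries an arbitrary independent amplitude $c$. With $\varrho=\rho/w_0$, this means

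$$
\chi u=0,\qquad 1+\chi=(1-\varrho)^{-1}\quad\text{on the subspace orthogonal to }u. \tag{5}
$$

## III. Bounds on occupation numbers

### A. Chaotic emission

**Theorem 1.** *Every chaotic state satisfies*

$$
\sup_pF_-(p)\le f_0\le\Lambda\le\sup_pF_+(p). \tag{6}
$$

*In the pion-laser model below threshold, it follows that*

$$
\frac{\sup F_-}{1+\sup F_-}\le\xi\le\frac{\Lambda}{1+\Lambda}. \tag{7}
$$

*Proof.* By (3), $D=|\gamma|^2$ and $S=|\gamma|$. The operator inequality $\gamma^2\le f_0\gamma$, taken on the diagonal, reads $N(p)F_-(p)\le f_0N(p)$. This is the lower bound. Next, $\langle\psi,\gamma\psi\rangle\le\langle|\psi|,S|\psi|\rangle$ for every $\psi$, so $f_0\le\Lambda$.

The last inequality in (6) is Schur's test. Multiply

$$
2|\psi(p)||\psi(p')|\sqrt{N(p)N(p')}\le|\psi(p)|^2N(p')+|\psi(p')|^2N(p)
$$

by $\sqrt{(C_2-1)_+}$ and integrate over both momenta. This step holds for any state. Finally, (7) follows from (4). ∎

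The lower bound is attained when $\gamma$ is a multiple of a projector. The equality $f_0=\Lambda$ holds when the phase of $\gamma$ has the form $\theta(p)-\theta(p')$.

### B. Emission with a coherent component

The preceding proof fails when $c\neq0$. The interference term in (3) can be negative and cancel $|\chi|^2$, so $S$ no longer dominates $|\chi|$. Positivity of $\chi$ limits how much this cancellation can hide.

**Theorem 2.** *For every partially coherent state, whatever $u$ and $c$ are,*

$$
\langle hu,\chi\,hu\rangle\le2\Lambda\|hu\|^2\quad\text{for real functions }h, \tag{8}
$$

$$
\|\chi\|\le4\Lambda. \tag{9}
$$

*In particular, $f_1\le4\Lambda$. Neither constant in (8) and (9) can be lowered.*

*Proof.* Absorb the phase of $u(p)$ into the momentum basis, so that $u\ge0$. This leaves $D$ unchanged. Let $A(p,p')=\mathrm{Re}\,\chi(p,p')$. The complex conjugate kernel $\bar\chi$ is also a positive operator, so $A=(\chi+\bar\chi)/2$ is positive.

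Wherever $A(p,p')\ge0$, all terms in (3) are nonnegative, and $D\ge A(p,p')^2$. Hence, at every pair of momenta,

$$
A(p,p')\le S(p,p'). \tag{10}
$$

Let $\psi=\psi_+-\psi_-$ be a real function, split into its positive and negative parts. Positivity of $A$, followed by (10), gives

$$
\begin{aligned}
\langle\psi,A\psi\rangle&\le\langle\psi,A\psi\rangle+\langle|\psi|,A|\psi|\rangle\\
&=2\langle\psi_+,A\psi_+\rangle+2\langle\psi_-,A\psi_-\rangle\le2\Lambda\|\psi\|^2 .
\end{aligned} \tag{11}
$$

For real $\psi$ one has $\langle\psi,\chi\psi\rangle=\langle\psi,A\psi\rangle$, which proves (8).

Since $A$ is real and symmetric, (11) gives $\|A\|\le2\Lambda$. The operator inequality $\chi\le\chi+\bar\chi=2A$ then proves (9). Because $\gamma-\chi$ has rank at most one, $f_1\le\|\chi\|$.

To show optimality, take $4L$ momentum cells of unit measure, labeled by $j$. Put $u_j=(4L)^{-1/2}$ and $z_j=i^ju_j$. Let $\Pi$ project on the vectors that depend only on $j \bmod 4$. Choose $\epsilon=L^{-3/2}$, a constant $|c|$ with $N_0u_j^2=\beta=L^{-1/2}$, and

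$$
\chi=1-\Pi+4|z\rangle\langle z|+4L\epsilon\,\big(1-|u\rangle\langle u|\big).
$$

This operator is positive, and $\chi u=0$. Its off-diagonal entries are $x-\epsilon$ with $x\in\{0,-1/L,\pm i/L\}$. In each case

$$
D_{jk}=|x-\epsilon|^2+2\beta\,\mathrm{Re}(x-\epsilon)\le0 .
$$

For example, $x=\pm i/L$ gives $L^{-3}-L^{-2}$. Thus $S$ is diagonal. Since $\chi_{jj}\to1$ and $\beta\to0$, one has $\Lambda\to1$ as $L\to\infty$.

On the other hand, $\langle z,\chi z\rangle\ge4$. The real vector $\psi=\mathrm{Re}\,z$ has $\|\psi\|^2=\langle z,\psi\rangle=1/2$, so $\langle\psi,\chi\psi\rangle\ge2\|\psi\|^2$. ∎

The bounds survive when $\chi u=0$ and the mode $u$ is in *any* quantum state independent of the other modes, including a number state. In that case $\mathrm{Var}(|c|^2)$ in (3) is replaced by $\langle n(n-1)\rangle-N_0^2\ge-N_0$. Wherever $A(p,p')\ge u(p)u(p')/2$, one still has $D\ge A(p,p')^2$. Therefore (10) becomes

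$$
A(p,p')\le S(p,p')+\tfrac12u(p)u(p'),
$$

and Theorem 2 holds with $\Lambda+1/2$ in place of $\Lambda$.

### C. The condensed phase

A purely coherent state has $\Lambda=0$, so $\Lambda$ alone cannot bound $N_0$. A laser condensate, however, is accompanied by the saturated modes (5), and Theorem 2 does constrain those.

Let $J=-i\,\partial/\partial y$ be the generator of longitudinal boosts. Assume that $yu$ and $Ju$ are square integrable, and define

$$
a=2\langle Ju,(1-\varrho)Ju\rangle,\qquad b=2\langle yu,(1-\varrho)yu\rangle,\qquad\Omega=(ab)^{-1/2}. \tag{12}
$$

If $u$ is boosted by a small rapidity $s$, its emission probability changes by the factor $1-as^2/2+o(s^2)$. Thus $a^{-1/2}$ measures the rapidity extent of the source. Likewise, $b^{-1/2}$ measures its extent in the conjugate variable $J$.

**Theorem 3.** *In the condensed phase, for any number of condensed pions,*

$$
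\Omega\le1+2\Lambda. \tag{13}
$$

*Proof.* The argument follows the idea of the Bogoliubov–Hohenberg inequality [11], with Theorem 2 supplying the link to observables. Put

$$
v=(y-\langle u,yu\rangle)u,\qquad v'=(J-\langle u,Ju\rangle)u .
$$

Both vectors are orthogonal to $u$, and $[y,J]=i$ gives $|\langle v,v'\rangle|\ge1/2$. Let

$$
t=\langle v,(1+\chi)v\rangle=\langle v,(1-\varrho)^{-1}v\rangle .
$$

Since $(1-\varrho)u=0$, two applications of the Cauchy–Schwarz inequality give

$$
\tfrac14\le t\,\langle v',(1-\varrho)v'\rangle=\tfrac12ta,\qquad
\|v\|^4\le t\,\langle v,(1-\varrho)v\rangle=\tfrac12tb .
$$

The vector $v$ is a real function times $u$, so (8) gives $t\le(1+2\Lambda)\|v\|^2$. Squaring this and using the second inequality yields $t\le(1+2\Lambda)^2b/2$. The first inequality is $t\ge1/(2a)$. Together they give $ab\,(1+2\Lambda)^2\ge1$. ∎

For an arbitrary quantum state of the condensed mode, the same proof gives $\Omega\le2+2\Lambda$. A source approaching boost invariance has $a\to0$, so at bounded $b$ and $\Lambda$ it cannot be in the condensed phase.

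## IV. Pion laser at FCC energies

### A. Explicit form of the bounds

The one-dimensional kernel

$$
g(x,x')=\frac1{\sqrt{2\pi}\,\Delta}\exp\Big[-\frac{x^2+x'^2}{4\Delta^2}-\frac{R^2(x-x')^2}{2}\Big] \tag{14}
$$

has Hermite eigenfunctions and eigenvalues $(1-r)r^k$, $k=0,1,\dots$. Here

$$
1-r=\frac1{\nu+1/2},\qquad\nu=\sqrt{1/4+R^2\Delta^2}.
$$

This is Eqs. (23)–(28) of [3], where the radius is $\nu/\Delta$ in the present notation.

Suppose that the observed distributions satisfy

$$
N(p)\le\frac{n_y}{2\pi\Delta^2}\,e^{-p_\perp^2/2\Delta^2},\qquad
C_2-1\le\lambda\exp\Big\{-\big[R^2q_\perp^2+\kappa^2(y-y')^2\big]^{\alpha/2}\Big\}, \tag{15}
$$

where $\vec q_\perp=\vec p_\perp-\vec p_\perp^{\,\prime}$ and $\alpha$ is the Lévy index.

For $\alpha=2$, the kernel $S$ is bounded pointwise by $\sqrt\lambda\,n_y$ times a product of three kernels. Two are of the form (14). The third is the convolution kernel $e^{-\kappa^2(y-y')^2/2}$, whose norm is $\sqrt{2\pi}/\kappa$. Hence

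$$
\Lambda\le\frac{\sqrt{2\pi\lambda}\;n_y}{\kappa\,(\nu+1/2)^2}. \tag{16}
$$

For general $\alpha$, replace $N$ by its maximum and integrate in $F_+$. This gives

$$
\Lambda\le\frac{\sqrt\lambda\,n_y}{2\pi\Delta^2R^2\kappa}\;\frac{4\pi}{\alpha}\,2^{3/\alpha}\,\Gamma(3/\alpha). \tag{17}
$$

To evaluate $\Omega$, let $\rho$ be the product of an arbitrary transverse factor and a rapidity kernel (14) with $\Delta=\sigma_0$ and $R=\kappa_0$. Then $yu$ and $Ju$ are both proportional to the first excited longitudinal mode, and $\|yu\|\,\|Ju\|=1/2$. Therefore $ab=(1-r)^2$ and

$$
\Omega=\tfrac12+\sqrt{\tfrac14+\sigma_0^2\kappa_0^2}. \tag{18}
$$

### B. Pb+Pb collisions at 39 TeV

The inputs are as follows.

- **Spectrum.** Ref. [5] uses $dN_{\rm ch}/d\eta\simeq3600$ and $\Delta=0.25$ GeV. The ratio $(dN_{\pi^+}/dy)/(dN_{\rm ch}/d\eta)=733/1601$, measured at 2.76 TeV [12], then gives $n_y\simeq1650$.
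- **Correlation peak.** The values of $\lambda$ and the radii are from Table II of [5], with $R=\min(R_{\rm o},R_{\rm s})$. Sets A and B are its fits (i.1) and (i.2). Set C shifts every parameter of set A by its full error in the direction that increases $\Lambda$.
- **Longitudinal scale.** The radii refer to $k_\perp\simeq0.2$ GeV, that is, to $m_\perp^*=0.244$ GeV. For nearby momenta $q_{\rm l}\simeq m_\perp(y-y')$, and longitudinal expansion gives $R_{\rm l}\propto m_\perp^{-1/2}$ [13]. The smallest rapidity coefficient is then $\kappa=R_{\rm l}\sqrt{m_\pi m_\perp^*}$.
- **Unsymmetrized widths.** Symmetrization narrows a Gaussian source in both conjugate variables [3]. It is therefore assumed that $\kappa_0\ge\kappa$ and $\sigma_0\ge3.86$. The latter is the rapidity width already reached at 2.76 TeV [14].

These inputs correspond to at least $\sqrt{2\pi}\times3.86\,n_y\simeq1.6\times10^4$ pions of one charge. Table I lists the resulting bounds.

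**Table I.** Rounded bounds from (7) and (16)–(18). The columns for $\Lambda$, $\xi$ and $1+2\Lambda$ are upper bounds, and the column for $\Omega$ is a lower bound. The peak is Gaussian except in the last column.

| Set | $\lambda$ | $R$, fm | $R_{\rm l}$, fm | $\kappa$ | $\Lambda$ | $\xi$ | $1+2\Lambda$ | $\Omega$ | $\Lambda$ at $\alpha=3/2$ |
|---|---|---|---|---|---|---|---|---|---|
| A | 0.40 | 6.4 | 8.1 | 7.57 | 4.6 | 0.82 | 10.3 | 29.7 | 11 |
| B | 0.315 | 6.11 | 9.04 | 8.45 | 4.0 | 0.80 | 9.1 | 33.1 | 9.8 |
| C | 0.43 | 5.0 | 6.5 | 6.08 | 9.5 | 0.90 | 20.0 | 24.0 | 24 |

For chaotic emission with a Gaussian peak, no state holds more than about $3\times10^{-4}$ of the pions in sets A and B, or $6\times10^{-4}$ in set C. The condition (13) for a condensed phase fails in all three sets, and so does the weaker condition $\Omega\le2+2\Lambda$.

If (15) holds with equality and $\alpha=2$, then at zero transverse momentum

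$$
F_-=\frac{\sqrt\pi\,\lambda\,n_y}{\kappa\,(1+2R^2\Delta^2)} .
$$

For set A this gives the two-sided result

$$
1.2\lesssim f_0\lesssim4.6,\qquad 0.54\lesssim\xi\lesssim0.82 . \tag{19}
$$

Stimulated emission is thus substantial for the softest pions, but no mode is macroscopically occupied.

Equation (4) also explains why threshold estimates such as those of [5,6] can point the other way. A threshold formula calculates the top eigenvalue of the kernel supplied to it. With unsymmetrized parameters, this eigenvalue is $\xi$. With the observed multiplicity and radii, it is an estimate of $f_0=\xi/(1-\xi)$. Passing unity then marks one pion per mode, whereas lasing requires $f_0\gg1$.

### C. Range of validity

Theorems 1–3 are exact for the states defined in Sec. II. Table I is conditional on (15), which extends the forecast from $k_\perp\simeq0.2$ GeV to all momenta, as the Gaussian source of [5] also does. Once data are available, (1) and (2) can be evaluated without this idealization.

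The sensitivity to the inputs follows from (16). The bound is linear in $n_y$. The value $\Delta=0.375$ GeV, adopted for nuclei in the second paper of [6], lowers it by a factor of about 2.2. Dropping the $m_\perp$ scaling of $R_{\rm l}$ raises it by a factor of 1.32 and lowers $\Omega$ by nearly the same factor. The condensed phase then remains excluded for sets A and B, but not for set C. For Lévy peaks, only the bound on $\Lambda$ has been evaluated.

The square root in (1) makes $\Lambda$ sensitive to broad tails of the correlation function. If (15) fails on a symmetric set $T$ of momentum pairs, the bound increases by at most the Hilbert–Schmidt norm

$$
\Big(\iint_T D_+\,d\mu\,d\mu'\Big)^{1/2}.
$$

This is the square root of the number of excess pairs in $T$.

Three situations are not excluded by these results:

- rare events outside the class being averaged;
- ensembles in which a strictly fixed multiplicity or energy ties the condensate to the other modes;
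- a coherent field produced by another mechanism, such as a disoriented chiral condensate, for which Theorem 2 limits only the accompanying chaotic modes.

## V. Summary

The spectrum and two-pion correlation function determine a number $\Lambda$ that bounds the occupation numbers of a source of any shape and flow. For chaotic emission, $\sup F_-\le f_0\le\Lambda$. With an arbitrary coherent component, $\|\chi\|\le4\Lambda$, and the constant is optimal. A condensed phase of the pion-laser model requires $1+2\Lambda\ge\Omega$. These inequalities replace the comparison of spatial densities and remove its dependence on a choice of volume.

For Pb+Pb collisions at 39 TeV, the Gaussian forecast of [5], extended to low momenta, gives $\Lambda\lesssim5$, or $\Lambda\lesssim10$ within its errors. It therefore excludes both a highly populated chaotic mode and the condensed phase defined in Sec. II. Relative to set A, a condensed phase would require $\Lambda$ to be at least three times larger. A chaotic mode holding one percent of the pions would require it to be about 35 times larger. Both conditions can be tested with spectra and correlation functions at low transverse momentum.
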